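\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
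\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title[Solvmanifolds beyond splitting type]
{Dolbeault cohomology and the Fr\"olicher spectral sequence
of solvmanifolds beyond splitting type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Dolbeault cohomology and the Fr\"olicher spectral sequence of the
compact quotients of $\R^{k}\ltimes\R^{m}$, with semi-simple action, for every
left-invariant complex structure and every lattice. The same formula holds for
holomorphic nilmanifold bundles over these quotients. The answer is a finite sum
of Lie algebra cohomologies with coefficients in modules of formal power series,
and the multiplicities count integral points on coadjoint orbits.
For $\R^{k}\ltimes\R^{m}$ the infinite-dimensional modules can make the Hodge
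numbers unbounded in a holomorphic family, but they never reach the $E_{2}$-term.
This gives a sharp bound for the degeneration page and, in the completely
solvable case, degeneration at $E_{2}$ for all left-invariant complex structures.
\end{abstract}

\maketitle

\section{Introduction}

Write $r(X)$ for the first page from which all differentials of the Fr\"olicher
spectral sequence $E_{\ast}^{\ast,\ast}(X)$ of a compact complex manifold $X$ vanish.
In this paper $X=\Gamma\backslash G$ is a solvmanifold: $G$ is a simply connected
solvable Lie group with Lie algebra $\g$, lattice $\Gamma$ and left-invariant
complex structure $J$. We put $\fq=\g^{0,1}\subset\g_{\C}$.

For nilpotent $G$, Hasegawa, Sillari and Tomassini \cite{HST} recently proved that
invariant forms compute the Dolbeault cohomology, and $r(X)$ can be arbitrarily
large \cite{BR}. For solvable $G$ invariant forms are not enough. Kasuya
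\cite{Kd,Kl} twisted them by unitary characters and obtained finite-dimensional
models in two cases: for complex Lie groups, and for groups $\C^{k}\ltimes N$ of
splitting type, where the action on $N$ is holomorphic and semi-simple. In
\cite{K} he deduced that $r(X)\le2$ in the first case, and that $r(X)$ is at most
the larger of $2$ and the value for the nilmanifold fibre in the second. The
question behind \cite{K} is whether solvmanifolds offer more ways to make $r(X)$
large than nilmanifolds do. Within these two classes the bounds say that they do not.

In both classes $J$ is adapted to the structure of the group. Outside them,
computations have been made for particular families, such as Oeljeklaus--Toma and
Endo--Pajitnov manifolds \cite{OT,OS}. The method of \cite{HST} rests on a
biholomorphism $G\cong\C^{n}$, whereas already $\C\ltimes\C^{2}$ has a left-invariant
complex structure which is not Stein \cite{Kan}. We remove all conditions on $J$
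from the non-nilpotent part of the group.

\begin{assumption}\label{Ass}
$G$ has a connected nilpotent normal subgroup $K$, possibly trivial, with Lie
algebra $\fk$, such that:

(1) $J\fk=\fk$, and $\Gamma\cap K$ is a lattice in $K$.

(2) $G/K=\fa\ltimes_{\phi}V$, where $\fa$ and $V$ are real vector spaces and
every $\phi(t)$ is semi-simple.

\noindent Moving the kernel of $d\phi$ into $V$, we take $V$ to be the nilradical of $G/K$.
\end{assumption}

This holds whenever the nilradical of $G$ is $J$-invariant, so it covers nilmanifolds
and both classes of \cite{K}. With $K$ trivial it covers Oeljeklaus--Toma manifolds
and the example of \cite{Kan}. The subspace $V$ need not be $J$-invariant,
$\phi$ need not be holomorphic, and no condition is imposed on the lattice of $G/K$.

Let $\Omega$ be the finite set of weights of the $\g$-module $\bigwedge\g_{\C}^{\ast}$.
For $\omega\in\Omega$ put
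\[
\xi_{\omega}=-\Im\omega-(\Re\omega)\circ J\in\g^{\ast}.
\]
This is the unique real covector such that $i\xi_{\omega}+\omega$ vanishes on $\fq$.
It vanishes on $\fk$, but in general it is not closed. Let $\fv\subset\g$ be the
inverse image of $V$, and define
\[
\fp_{\omega}=\{Y\in\g\mid \xi_{\omega}([Y,\fv])=0\},\qquad
\Xi=\{\xi_{\omega}\vert_{\fp_{\omega}}\mid\omega\in\Omega\}.
\]
Each $\zeta\in\Xi$ is a real character of an ideal $\fp_{\zeta}\supset\fv$. So $e^{i\zeta}$
is a unitary character of the corresponding normal subgroup $P_{\zeta}$. Call an
orbit of $P_{\zeta}$ in $X$ \emph{integral} if $e^{i\zeta}$ is trivial on the stabilizers
of its points, and let $m(\zeta)$ be the number of integral orbits. Finally, let
\[
M_{\zeta}=\Hom_{U(\fp_{\zeta})}(U(\g),\C_{i\zeta})
\]
be the coinduced module. It is a space of formal power series in $\dim\g/\fp_{\zeta}$
variables. For a complex $\g$-module $M$ we denote by $C(M)=\bigwedge\g_{\C}^{\ast}\otimes M$
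the Chevalley--Eilenberg complex, bigraded by $J$, and by $H^{p,q}(M)$ and $E_{r}(M)$
its $\db$-cohomology and its spectral sequence.

\begin{theorem}\label{main}
Under Assumption \ref{Ass} the numbers $m(\zeta)$ are finite, and there is a morphism
of double complexes
\[
A^{\ast,\ast}(X)\longrightarrow\bigoplus_{\zeta\in\Xi}C(M_{\zeta})^{\oplus m(\zeta)}
\]
which induces isomorphisms in $\db$-cohomology and in $\partial$-cohomology. In particular
\[
E_{r}^{p,q}(X)\cong\bigoplus_{\zeta\in\Xi}E_{r}^{p,q}(M_{\zeta})^{\oplus m(\zeta)}
\qquad\text{for all }r\ge1.
\]
\end{theorem}

By \cite{St} such a morphism also computes the Bott--Chern and Aeppli cohomologies.
The lattice enters only through the $m(\zeta)$. If $\xi_{\omega}$ is closed, then
$\fp_{\omega}=\g$, and the summand consists of invariant forms twisted by a unitary
character, as in \cite{Kd,Kl}. The other summands are new. They come from
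infinite-dimensional representations in $L^{2}(X)$, and Proposition \ref{cont} decides
by finite-dimensional linear algebra whether they contribute.

Now let $K$ be trivial. For a Cartan subalgebra $\fh$ of $\g_{\C}$ let $\fq_{\fh}$ be the
smallest $\fh$-stable subspace containing $\fq$. Put $\kappa=\min_{\fh}\dim\fq_{\fh}/\fq$.

\begin{theorem}\label{fro}
Let $G=\fa\ltimes_{\phi}V$ with $\phi$ semi-simple, and let $J$ and $\Gamma$ be arbitrary. Then:

$\bullet$ $E_{2}(M_{\zeta})=0$ whenever $\zeta\vert_{V}\ne0$. Hence, from $E_{2}$ on, the
Fr\"olicher spectral sequence is computed by invariant forms twisted by finitely many
unitary characters of $G/V$.

$\bullet$ $r(X)\le2+\kappa$.
\end{theorem}

\begin{corollary}\label{real}
If moreover $G$ is completely solvable, then $r(X)\le2$ for every left-invariant complex
structure, and invariant forms twisted by unitary characters compute
$H^{\ast,\ast}_{\db}(X)$.
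\end{corollary}

For these groups the hypotheses of \cite{K} give $\kappa=0$. Once they are dropped, the
expectation of \cite{K} is confirmed: $r(X)$ can be large although the nilradical is abelian.

\begin{theorem}\label{max}
For every odd $n\ge3$ there is an $n$-dimensional complex parallelizable solvmanifold $X_{0}$
with the following property. For each $r\in\{1,\dots,n\}$, some arbitrarily small deformations
$X$ of $X_{0}$ have $r(X)=r$. They are solvmanifolds as in Theorem \ref{fro}, and for $r\ge2$
they satisfy $r(X)=2+\kappa$.
\end{theorem}

The first page behaves quite differently from the later ones.

\begin{theorem}\label{pell}
There is a holomorphic family $(X_{\tau})_{\tau\in\C}$ of six-dimensional solvmanifolds as in
Theorem \ref{fro} with the following properties. For $r\ge2$ the dimension of
$E^{p,q}_{r}(X_{\tau})$ does not depend on $\tau\ne0$. On the other hand, for $\tau\neq0$,
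$h^{0,1}(X_{\tau})+h^{0,2}(X_{\tau})$ is at least the number of solutions of
\[
a^{2}-2b^{2}=-8\bar\tau^{2}/\pi^{2},\qquad a,b\in\Z[i],
\]
where $a+b\sqrt2$ is taken modulo powers of $3+2\sqrt2$. This number is unbounded.
\end{theorem}

The proof of Theorem \ref{main} starts from Fourier expansion along $V$. Holt and Zhang
\cite{HZ} used Fourier analysis to relate the harmonic forms of non-integrable structures on the
Kodaira--Thurston manifold to lattice points. Our main point is Lemma \ref{est}, which localizes
each Fourier mode exactly at finitely many points of its coadjoint orbit. We use \cite{HST}
only when $K$ is non-trivial. Solvmanifolds outside Assumption \ref{Ass} are not treated.

\section{Double complexes attached to Lie algebra modules}

Left-invariant vector fields make $C^{\infty}(X)$ a $\g$-module, and
$A^{\ast,\ast}(X)=C(C^{\infty}(X))$. For any $\g$-module $M$ we have
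\[
H^{p,q}(M)=H^{q}(\fq,M\otimes\Lambda^{p,0}),\qquad
\Lambda^{p,0}=\textstyle\bigwedge^{p}(\g_{\C}/\fq)^{\ast}.
\]
By the Hochschild--Serre spectral sequence, $H^{p,\ast}(M)=0$ as soon as
$H^{\ast}(\fw,M\otimes\Lambda^{p,0})=0$ for some ideal $\fw$ of $\fq$.
On any Chevalley--Eilenberg complex, a Lie algebra element $Y$ acts by
$L_{Y}=d\iota_{Y}+\iota_{Y}d$, and this operator commutes with $d$.
The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{lemma}\label{hom}
Let $\fw$ be a complex solvable Lie algebra and $U$ a finite-dimensional $\fw$-module. Let
$\omega_{1},\dots,\omega_{D}$ be the weights of $\bigwedge\fw^{\ast}\otimes U$, with multiplicities.
For a character $\theta$ of $\fw$, let $d_{\theta}$ be the differential of
$\bigwedge\fw^{\ast}\otimes U\otimes\C_{\theta}$. Then there are an operator $H$ of degree $-1$
and a scalar $\Delta$, both polynomial in $(\theta,\bar\theta)$, such that
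\[
d_{\theta}H+Hd_{\theta}=\Delta,\qquad
\Delta\ge c\min_{j}\vert\theta+\omega_{j}\vert^{2D}.
\]
\end{lemma}

\begin{proof}
For $w\in\fw$ put $f(w)=\det L_{w}=\prod_{j}(\theta+\omega_{j})(w)$. The adjugate $L_{w}'$ of
$L_{w}$ is a polynomial in $L_{w}$, so it commutes with $d_{\theta}$. Hence $\iota_{w}L'_{w}$ is a
homotopy from the scalar $f(w)$ to $0$. Choose $w_{1},\dots,w_{N}$ such that a homogeneous
polynomial of degree $D$ on $\fw$ is determined by its values at these points. Put
\[
H=\sum_{k}\overline{f(w_{k})}\,\iota_{w_{k}}L'_{w_{k}},\qquad
\Delta=\sum_{k}\vert f(w_{k})\vert^{2}.
\]
A product of $D$ linear forms of norm one is non-zero. By compactness,
$\Delta\ge c\prod_{j}\vert\theta+\omega_{j}\vert^{2}$.
\end{proof}

We write $F^{p}$ for the filtration by holomorphic degree. Contractions map $F^{p}$ to $F^{p-1}$.

\begin{lemma}\label{str}
Suppose that, for all $p$, every exact element of $F^{p}$ lies in $dF^{p-a}$. Then $d_{r}=0$
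for $r>a$.
\end{lemma}

\begin{proof}
A class in $E_{r}$ is represented by some $x\in F^{p}$ with $dx\in F^{p+r}$. If $r>a$, then
$dx\in dF^{p+1}$, so the class of $dx$ in $E_{r}$ is zero.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\bar G=G/K$. The image $\bar\Gamma$ of $\Gamma$ is a lattice, and we put
$\bar X=\bar\Gamma\backslash\bar G$. The group law of $\bar G$ is
$(t,x)(t',x')=(t+t',x+\phi(t)x')$. Since $V$ is the nilradical, Mostow's theorem
\cite[Theorem 3.3]{Rag} shows that $\Lambda=\bar\Gamma\cap V$ is a lattice in $V$. Hence the
image $\Gamma'$ of $\bar\Gamma$ is a lattice in $\fa$.

\subsection*{The nilmanifold fibres}
We use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{HST}}]\label{nil}
On a compact nilmanifold with left-invariant complex structure, the inclusion of invariant
forms induces an isomorphism in Dolbeault cohomology.
\end{theorem}

As a $\g$-module, $C^{\infty}(X)=C^{\infty}(\bar X)\oplus C_{0}$, where $C_{0}$ consists of the
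functions with mean zero on each fibre of $X\to\bar X$. The fibres are nilmanifolds with the
invariant structure $J\vert_{\fk}$. The Chevalley--Eilenberg complex of $\fq\cap\fk_{\C}$ with
coefficients in $C_{0}$ is the fibrewise complex of $(0,\ast)$-forms with mean zero.

By Theorem \ref{nil} this complex is exact on each fibre. The fibrewise Green operator is then a
smooth family \cite{KS}, and so $H^{\ast}(\fq\cap\fk_{\C},C_{0})=0$. As $\fk$ is a nilpotent ideal,
$\fq\cap\fk_{\C}$ acts nilpotently on $\Lambda^{p,0}$. Therefore $H^{p,q}(C_{0})=0$, and we may
replace $C^{\infty}(X)$ by $C^{\infty}(\bar X)$.

\subsection*{Fourier modes}
Write $V_{\C}=\bigoplus V_{\lambda}$, where $\phi(t)=e^{\lambda(t)}$ on $V_{\lambda}$. For
$\eta\in V^{\ast}$ put $\eta_{t}=\eta\circ\phi(t)$ and
\[
S(\eta)=\{\lambda\mid\eta\vert_{V_{\lambda}}\ne0\},\qquad
\fa_{\eta}=\fa\cap\bigcap_{\lambda\in S(\eta)}\ker\lambda,\qquad
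\fc_{\eta}=\bigcap_{\lambda\in S(\eta)}\ker\Re\lambda .
\]
Let $\rho(t)=\dist(t,\fc_{\eta})$. The group $\Gamma'$ acts on the lattice
$\Lambda^{\ast}=\{\eta\mid\eta(\Lambda)\subset2\pi\Z\}$. Let $\Gamma'_{\eta}$ be the stabilizer of $\eta$.

\begin{lemma}\label{orb}
Let $0\ne\eta\in\Lambda^{\ast}$. Then $\Gamma'_{\eta}$ is a lattice in $\fc_{\eta}$, and
$\Gamma'\cap\fa_{\eta}$ is a lattice in $\fa_{\eta}$. Moreover
\[
ce^{c\rho(t)}\le\vert\eta_{t}\vert\le Ce^{C\rho(t)},\qquad
\vert\eta_{t}\vert_{V_{\lambda}}\vert\ge ce^{-C\rho(t)}\quad(\lambda\in S(\eta)).
\]
\end{lemma}

\begin{proof}
Clearly $\Gamma'_{\eta}\subset\fc_{\eta}$. Suppose $\Re\lambda(T)\le0$ for all $\lambda\in S(\eta)$.
For $u\ge0$ choose $\gamma_{u}\in\Gamma'$ at bounded distance from $uT$. The points
$\eta_{\gamma_{u}}\in\Lambda^{\ast}$ are bounded, so the $\gamma_{u}$ lie in finitely many cosets of
$\Gamma'_{\eta}$. Thus $T$ lies in the real span of $\Gamma'_{\eta}$.

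It follows that this span is $\fc_{\eta}$, and that $\max_{\lambda\in S(\eta)}\Re\lambda>0$ outside
$\fc_{\eta}$. By homogeneity the maximum is at least $c\rho$. This gives the lower bound for
$\vert\eta_{t}\vert$. The other bounds hold because each $\Re\lambda$ vanishes on $\fc_{\eta}$.
Finally, the forms $\lambda/2\pi i$ are integral on $\Gamma'_{\eta}$, so $\fa_{\eta}$ is a rational
subspace of $\fc_{\eta}$.
\end{proof}

Expand a function on $\bar X$ as $\sum_{\eta\in\Lambda^{\ast}}f_{\eta}(t)e^{i\eta(x)}$. Invariance under
$(\gamma,x_{\gamma})\in\bar\Gamma$ means
\[
f_{\eta}(t+\gamma)\,e^{i\eta(x_{\gamma})}=f_{\eta_{\gamma}}(t).
\]
Fix a representative $\eta$ of each $\Gamma'$-orbit, and expand $f_{\eta}$ further along the torus
$\fa_{\eta}/(\Gamma'\cap\fa_{\eta})$. The frequencies are the $\chi\in\fa_{\eta}^{\ast}$ such that
\begin{equation}\label{int}
e^{i\chi(\gamma)+i\eta(x_{\gamma})}=1\qquad
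\text{for all }(\gamma,x_{\gamma})\in\bar\Gamma\text{ with }\gamma\in\fa_{\eta}.
\end{equation}
We call $\sigma=(\eta,\chi)$ a \emph{mode}. We obtain an orthogonal decomposition of $L^{2}(\bar X)$
into closed $G$-invariant subspaces, one for each mode. On the coefficient $f=f_{\eta}$, an element
$T\in\fa$ acts by $\partial_{T}$, and $v\in V$ acts by multiplication with $i\eta_{t}(v)$.

By Lemma \ref{orb} and the Sobolev embedding, the smooth functions in the mode $\sigma$ correspond
to the space $\cS_{\sigma}$ of smooth functions $f$ on $\fa$ such that
\[
f(t+\gamma)=e^{-i\eta(x_{\gamma})}f(t)\quad(\gamma\in\Gamma'_{\eta}),\qquad
f(t+t')=e^{i\chi(t')}f(t)\quad(t'\in\fa_{\eta}),
\]
and such that all derivatives of $f$ are $O(e^{-N\rho})$ for every $N$. These are sections of a flat
line bundle on $B=\fa/(\fa_{\eta}+\Gamma'_{\eta})$. The function $\rho$ is proper on $B$, and
$t\mapsto\eta_{t}$ is a proper immersion of $B$. For $\eta=0$ the space $B$ is a point.

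The complex $(C(C^{\infty}(\bar X)),\db)$ is elliptic on $\bar X$, since its symbol at a real covector
is the wedge product with the $(0,1)$-part. Its Laplacian for an invariant metric has coefficients
in $U(\g)$, so it commutes with the projections to the modes. Hodge theory gives
\begin{equation}\label{sum}
H^{p,q}_{\db}(X)=\bigoplus_{\sigma}H^{p,q}(\cS_{\sigma}).
\end{equation}
We can therefore study one mode at a time, with constants depending on the mode.

Let $\fp\subset\g$ be the inverse image of $\fa_{\eta}\oplus V$, and put
$\zeta_{t}=(\chi,\eta_{t})\in\fp^{\ast}$. The ideal $\fp$ acts on $\cS_{\sigma}$ by multiplication with
$i\zeta_{t}$. Define the finite set
\[
Z_{\sigma}=\{t\in B\mid\zeta_{t}\in\Xi\}.
\]
If $\zeta_{t}=\xi_{\omega}\vert_{\fp}$ for some $\omega$, then $\xi_{\omega}\vert_{V}=\eta_{t}$. In that
case $\fp_{\omega}=\fp$, and so $t\in Z_{\sigma}$.

Let $\zeta\in\Xi$, and write $\fp_{\zeta}/\fk=\fa_{\zeta}\oplus V$. The $P_{\zeta}$-orbits in $X$ are
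parametrized by $t\in\fa/(\fa_{\zeta}+\Gamma')$. On the coset of $(t,0)$, the character $e^{i\zeta}$
becomes the function $(t+t',x)\mapsto e^{i\chi(t')+i\eta(x)}$, where
\[
\eta=\zeta\vert_{V}\circ\phi(-t),\qquad\chi=\zeta\vert_{\fa_{\zeta}}.
\]
So the orbit is integral exactly when $\eta\in\Lambda^{\ast}$ and \eqref{int} holds. It follows that
\begin{equation}\label{mult}
m(\zeta)=\#\{(\sigma,t)\mid t\in Z_{\sigma},\ \zeta_{t}=\zeta\}.
\end{equation}
Modulo $\Gamma'$ we may take $t$ bounded, and then $\eta$ is bounded. Only finitely many modes
occur in \eqref{mult}, so $m(\zeta)$ is finite.

By the Poincar\'e--Birkhoff--Witt theorem, $M_{\zeta}$ is the space of formal power series $f$ on
$\fa$ with $\partial_{T}f=i\zeta(T)f$ for $T\in\fa_{\zeta}$. Here $\fk$ acts trivially, $T\in\fa$ acts by
$\partial_{T}$, and $v\in V$ acts by the series $i\zeta(\phi(t)v)$. Thus Taylor expansion at the points
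of $Z_{\sigma}$ is a homomorphism of $\g$-modules. By Borel's lemma we get an exact sequence
\begin{equation}\label{tay}
0\longrightarrow\cS^{\flat}_{\sigma}\longrightarrow\cS_{\sigma}\longrightarrow
\bigoplus_{t\in Z_{\sigma}}M_{\zeta_{t}}\longrightarrow0,
\end{equation}
where $\cS_{\sigma}^{\flat}$ consists of the functions that are flat along $Z_{\sigma}$. Together with
the projections to the modes, these maps define the morphism in Theorem \ref{main}.

\subsection*{Localization}
Put $\fw=\fq\cap\fp_{\C}$, an ideal of $\fq$, and
\[
\delta(t)=\min_{\omega\in\Omega}\big\vert(i\zeta_{t}+\omega)\vert_{\fw}\big\vert .
\]
This function vanishes on $Z_{\sigma}$.

\begin{lemma}\label{est}
If $J\fp=\fp$, then $\delta(t)\ge c\min(1,\dist(t,Z_{\sigma}))$. If $J\fp\ne\fp$, then
$\delta(t)\ge ce^{-C\rho(t)}$, and in particular $Z_{\sigma}$ is empty.
\end{lemma}

\begin{proof}
On $\fw$ we have $i\zeta_{t}+\omega=i(\zeta_{t}-\xi_{\omega})$. If $J\fp=\fp$, then
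$\fp_{\C}=\fw\oplus\bar\fw$. The norm of a real covector on $\fw$ is then comparable to its norm on
$\fp$. The first claim follows because $t\mapsto\zeta_{t}$ is a proper immersion.

Suppose $J\fp\ne\fp$, so that $s=\dim_{\R}\fp-2\dim_{\C}\fw$ is positive. Then $\fp\neq\g$ and
$\eta\ne0$. The images of $\fq$ and $\bar\fq$ span $(\g/\fp)_{\C}$. Counting dimensions, their
intersection is the complexification of an $s$-dimensional subspace
$\fr\subset\g/\fp=\fa/\fa_{\eta}$.

Let $U$ be the space of those $\beta\in\fp^{\ast}$ which vanish on $\fk$ and satisfy
$S(\beta\vert_{V})\subset S(\eta)$. Its elements vanish on $[\fp,\fp]$. So $\g/\fp$ acts on $U$ by
$R\cdot\beta=\beta\circ\ad R$. This action is semi-simple with weights in $S(\eta)\cup\{0\}$, and
$\zeta_{t+R}=e^{R}\cdot\zeta_{t}$. Fix $\omega\in\Omega$ and consider the real affine subspace
\[
A=\{\beta\in U\mid(i\beta+\omega)\vert_{\fw}=0\}.
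\]
If $A$ is empty, then the affine map $\beta\mapsto(i\beta+\omega)\vert_{\fw}$ is bounded away from zero.
Otherwise its norm is comparable to $\dist(\beta,A)$, and we must show that
$\dist(\zeta_{t},A)\ge ce^{-C\rho(t)}$.

The direction $A_{0}$ of $A$ consists of real covectors vanishing on $\fw+\bar\fw$, so
$\dim A_{0}\le s$. Let $R\in\fr$, and choose $Q\in\fq$ with image $R$. For $\beta\in A$ and $w\in\fw$
we have $[Q,w]\in\fw$, and hence
\[
(R\cdot\beta)(w)=\beta([Q,w])=i\omega([Q,w])=0 .
\]
Thus $\fr\cdot A\subset A_{0}$, and in particular $A_{0}$ is $\fr$-stable. Choose an $\fr$-stable
complement $A_{1}$ of $A_{0}$ in $U$. The unique point $\beta_{0}$ of $A\cap A_{1}$ satisfies
$\fr\cdot\beta_{0}\subset A_{0}\cap A_{1}=0$. There are two cases.

Suppose that some non-zero $R\in\fr$ acts trivially on $A_{0}$. Then $R\cdot A=0$. As
$R\notin\fa_{\eta}$, there is $\lambda\in S(\eta)$ with $\lambda(R)\ne0$. All points of $A$ vanish on
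$V_{\lambda}$, and the last inequality of Lemma \ref{orb} gives the required bound.

Otherwise the weights of $\fr$ on $A_{0}\otimes\C$ have no common real zero. They are at most $s$
in number and are permuted by conjugation, so they form a basis of $\fr_{\C}^{\ast}$. Hence a unique
$R\in\fr_{\C}$ acts on $A_{0}$ as $-1$, and by uniqueness $R$ is real. Some $\lambda\in S(\eta)$ has
$\lambda(R)=-1$, so $\rho(R)>0$. Write $\zeta_{t}=\beta_{0}+\alpha_{0}+\alpha_{1}$ with
$\alpha_{j}\in A_{j}$. Then $\vert\alpha_{0}\vert\le Ce^{C\rho(t)}$, and
\[
\zeta_{t+uR}=\beta_{0}+e^{-u}\alpha_{0}+e^{uR}\cdot\alpha_{1}.
\]
Take $u=C_{1}(1+\rho(t))$, with $C_{1}$ large and independent of $t$. Then
$\vert e^{-u}\alpha_{0}\vert\le1$. Since $\rho(t+uR)\ge u\rho(R)-\rho(t)$, Lemma \ref{orb} also gives
$\vert\zeta_{t+uR}\vert\ge\vert\beta_{0}\vert+2$. Therefore $\vert e^{uR}\cdot\alpha_{1}\vert\ge1$, and so
$\vert\alpha_{1}\vert\ge ce^{-Cu}$. This is the required bound, since $\vert\alpha_{1}\vert$ is comparable
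to $\dist(\zeta_{t},A)$.
\end{proof}

Apply Lemma \ref{hom} to $\fw$ and $\Lambda^{p,0}$, with $\theta=i\zeta_{t}\vert_{\fw}$. The weights of
$\bigwedge\fw^{\ast}\otimes\Lambda^{p,0}$ are restrictions of elements of $\Omega$, because
$\fw\subset\fq\subset\g_{\C}$ is a chain of $\fw$-modules. So $H/\Delta$ is a smooth function on
$B\setminus Z_{\sigma}$. Each of its derivatives is bounded by a product of powers of $e^{\rho}$ and
$1/\delta$.

By Lemma \ref{est}, multiplication by such a function preserves $\cS_{\sigma}^{\flat}$. Thus $H/\Delta$
contracts the complex $\bigwedge\fw^{\ast}\otimes\Lambda^{p,0}\otimes\cS^{\flat}_{\sigma}$, and
$H^{p,q}(\cS_{\sigma}^{\flat})=0$. Now \eqref{sum}, \eqref{mult} and \eqref{tay} show that our morphism
is an isomorphism in $\db$-cohomology.

For $\partial$-cohomology we run the same argument with $-J$. This replaces $\xi_{\omega}$ by
$\xi_{-\bar\omega}$. The set $\Omega$ is stable under conjugation, and also under change of sign since
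$G$ is unimodular. So $\Xi$ and the morphism are unchanged, and Theorem \ref{main} is proved. \qed

\medskip
The next proposition tells which summands contribute.

\begin{proposition}\label{cont}
Let $\zeta\in\Xi$ with $m(\zeta)>0$. Put $\fp=\fp_{\zeta}$ and $\fw=\fq\cap\fp_{\C}$. Then $J\fp=\fp$.
With $e=\dim_{\C}\g/\fp$ we have:

(1) If $H^{j}(\fw,\C_{i\zeta}\otimes\Lambda^{p,0})\ne0$, then $H^{p,q}(M_{\zeta})\ne0$ for some $q$ with
$j\le q\le j+e$. If $H^{\ast}(\fw,\C_{i\zeta}\otimes\Lambda^{p,0})=0$, then $H^{p,\ast}(M_{\zeta})=0$.

(2) If a Cartan subalgebra $\fh$ of $\g_{\C}$ normalizes $\fq$, then $\fp=\g$.
\end{proposition}

\begin{proof}
The equality $J\fp=\fp$ follows from \eqref{mult} and Lemma \ref{est}.

(1) Let $z_{1},\dots,z_{e}$ be complex coordinates on $\g/\fp$. The module $M_{\zeta}$ is free of rank one
over $\C[[z,\bar z]]$, and the action of $\C[[z]]$ commutes with $\fq$. Put
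$M_{k}=M_{\zeta}/(z_{1},\dots,z_{k})M_{\zeta}$. We have exact sequences of $\fq$-modules
\[
0\longrightarrow M_{k-1}\xrightarrow{\ z_{k}\ }M_{k-1}\longrightarrow M_{k}\longrightarrow0,
\]
and $M_{e}=\Hom_{U(\fw)}(U(\fq),\C_{i\zeta})$. By Shapiro's lemma,
$H^{\ast}(\fq,M_{e}\otimes\Lambda^{p,0})=H^{\ast}(\fw,\C_{i\zeta}\otimes\Lambda^{p,0})$. The long exact sequences
give the first claim. By Theorem \ref{main} all cohomology groups in these sequences are
finite-dimensional $\C[[z]]$-modules. So the second claim follows from Nakayama's lemma.

(2) Write $\zeta=\xi_{\omega}\vert_{\fp}$. Since $[\fh,\fw]\subset\fw$ and $i\zeta=-\omega$ on $\fw$, we have
$\zeta([\fh,\fw])=0$. Also $\zeta([\fp,\fp])=0$, and $\fh+\fp_{\C}=\g_{\C}$ because $\fp\supset[\g,\g]$.
Hence $\zeta([\g,\fw])=0$. As $\fp_{\C}=\fw\oplus\bar\fw$, we get $\zeta([\g,\fp])=0$, and so $\fp=\g$.
\end{proof}

\section{Proof of Theorem \ref{fro}}

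Here $K$ is trivial. We regard each $\lambda$ as a character of $\g_{\C}$, so that
$[Y,v]=\lambda(Y)v$ for $Y\in\g_{\C}$ and $v\in V_{\lambda}$.

Suppose $\zeta\vert_{V}\ne0$, and choose $v\in V_{\lambda}$ with $\zeta(v)\ne0$. It acts on $M_{\zeta}$ by the
invertible series $\mu=i\zeta(v)e^{\lambda(t)}$. On $C(M_{\zeta})$ we have
\[
d\iota_{v}+\iota_{v}d=\mu+\lambda\wedge\iota_{v},\qquad
d\circ\mu^{-1}=\mu^{-1}(d-\lambda\wedge).
\]
Hence $h=\mu^{-1}\iota_{v}$ satisfies $dh+hd=1$. Since $hF^{p}\subset F^{p-1}$, Lemma \ref{str} gives
$E_{2}(M_{\zeta})=E_{\infty}(M_{\zeta})=0$. If instead $\zeta\vert_{V}=0$, then $\fp_{\zeta}=\g$ and
$M_{\zeta}=\C_{i\zeta}$. Together with Theorem \ref{main} this proves the first assertion.

It remains to bound the differentials of $C(\C_{i\zeta})$ when $\zeta\vert_{V}=0$. Let $\fh$ be a Cartan
subalgebra with $\dim\fq_{\fh}/\fq=\kappa$. It is conjugate to $\fa_{\C}\oplus V_{0}$. So it is abelian, it
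acts semi-simply, and $\g_{\C}=\fh\ltimes\bigoplus_{\lambda\ne0}V_{\lambda}$. For dual bases $Y_{j}$ of $\fh$
and $y_{j}$ of $\fh^{\ast}$, the differential is
\[
d=\sum_{j}y_{j}\wedge L_{Y_{j}}.
\]
In particular, exact elements have no component of $\fh$-weight zero. Choose $Y\in\fh$ on which no
non-zero weight of $C(\C_{i\zeta})$ vanishes. There is a polynomial $f$ such that $f(L_{Y})$ inverts
$L_{Y}$ on the non-zero weight spaces. Every exact $x$ then satisfies $x=d\,\iota_{Y}f(L_{Y})x$.

Let $I\subset\bigwedge\g_{\C}^{\ast}$ be the ideal generated by the annihilator of $\fq_{\fh}$. This annihilator
is $\fh$-stable and has codimension $\kappa$ in $\Lambda^{1,0}$. So the powers of $I$ are stable under
$L_{Y}$, and $F^{p}\subset I^{p-\kappa}\subset F^{p-\kappa}$. Thus $\iota_{Y}f(L_{Y})$ maps $F^{p}$ to
$F^{p-\kappa-1}$. By Lemma \ref{str} we obtain $r(X)\le2+\kappa$. \qed

\begin{proof}[Proof of Corollary \ref{real}]
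By Theorems \ref{main} and \ref{fro} and Proposition \ref{cont} (2), it suffices to show that $\kappa=0$.
The weights $\lambda$ are real, and a non-zero real covector does not vanish on $\fq$. So some
$Q=T+v\in\fq$, with $T\in\fa_{\C}$ and $v\in V_{\C}$, separates the set consisting of $0$ and the weights.
After conjugating $\fq$ by an element of $\exp\ad V_{\C}$, we may assume $v\in V_{0}$.

Then $\ad Q$ is semi-simple, and its eigenspaces are the weight spaces of $\fh=\fa_{\C}\oplus V_{0}$.
Since $\ad Q$ preserves $\fq$, the space $\fq$ is a sum of subspaces of weight spaces. Hence $\fh$
normalizes $\fq$.
\end{proof}

\section{Examples and remarks}

Let $\varepsilon=3+2\sqrt2$ and $L=\Z\log\varepsilon+2\pi i\Z\subset\C$. For
$u=a+b\sqrt2$ in $\mathcal{O}=\Z[i]+\Z[i]\sqrt2$ put $u'=a-b\sqrt2$. The lattice
$\Lambda_{0}=\{(u,u')\mid u\in\mathcal{O}\}\subset\C^{2}$ is preserved by
$\operatorname{diag}(\varepsilon,\varepsilon^{-1})$.

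\begin{example}[Proof of Theorem \ref{max}]
Let $m=n-1$, which is even, and put $a_{j}=(-1)^{j+1}$. For $b\in\Z^{m}$ let $G_{b}=\C\ltimes\C^{m}$, where
$z=x+iy$ multiplies the coordinate $w_{j}$ by $e^{a_{j}x+ib_{j}y}$. The lattice
$\Gamma=L\ltimes\Lambda_{0}^{m/2}$ and its action on $\C\times\C^{m}$ do not depend on $b$. So all
$\Gamma\backslash G_{b}$ are the same smooth manifold. The group $G_{a}$ is complex, and we take
$X_{0}=\Gamma\backslash G_{a}$. For $n=3$ this is a Nakamura manifold \cite{Na}.

\smallskip
\emph{The value $r=1$.} For real $\nu$ near $1$, declare $dx+i\nu\,dy$ and the $e^{-a_{j}x}dw_{j}$ to be of
type $(1,0)$. This structure is left-invariant on $G_{0}$, and $\nu=1$ gives $X_{0}$. The elements of
$\Omega$ have the form $l\,dx$ with $l\in\Z$, and $\xi_{l\,dx}=l\nu\,dy$. If $\nu$ is irrational, only $l=0$
has non-zero multiplicity, so invariant forms compute the spectral sequence. On invariant forms of
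weight $l$ we have $d=l\,dx\wedge$. These forms are $\db$-acyclic for $l\ne0$ and closed for $l=0$.
Hence $r=1$.

\smallskip
\emph{The values $r=k+2$ with $0\le k\le n-2$.} The forms $\alpha_{j}=e^{-a_{j}z}dw_{j}$ and
$\beta_{j}=e^{-a_{j}z}d\bar w_{j}$ are $\Gamma$-invariant, and
\[
d\alpha_{j}=-a_{j}\,dz\wedge\alpha_{j},\qquad d\beta_{j}=-a_{j}\,dz\wedge\beta_{j}.
\]
For $\tau\in\C$ let $X_{k,\tau}$ have the $(1,0)$-coframe
\[
dz,\qquad\theta_{j}=\alpha_{j}+\tau\beta_{j+1}\quad(j\le k),\qquad\theta_{j}=\alpha_{j}\quad(j>k).
\]
These forms and their conjugates are independent, by triangularity. Each $d\theta_{j}$ is divisible by
$dz$. So we have a holomorphic family with $X_{k,0}=X_{0}$.

Take $b_{j}=-2ja_{j}$, so that $b_{j}+b_{j+1}=a_{j}-a_{j+1}$. The forms
$\psi_{j}=e^{-a_{j}x-ib_{j}y}dw_{j}$ are left-invariant on $G_{b}$, and for $j\le k$
\[
\theta_{j}=e^{i(b_{j}-a_{j})y}(\psi_{j}+\tau\bar\psi_{j+1}).
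\]
Hence the complex structure is left-invariant on $G_{b}$. The span of $dz$ and the $\psi_{j}$ with $j>k$
is stable under the Cartan subalgebra $\fa_{\C}$ and has codimension $k$ in $\Lambda^{1,0}$. Therefore
$\kappa\le k$, and $r(X_{k,\tau})\le2+\kappa\le k+2$. It remains to show that $d_{k+1}\ne0$ for $\tau\ne0$.

Let $\mathcal{K}$ be the algebra of forms with constant coefficients in the coframe
$dz,d\bar z,\alpha_{j},\beta_{j}$. The dual vector fields are divergence-free. So averaging the
coefficients is a projection onto $\mathcal{K}$ which commutes with $d$ and preserves $F$.
On $\mathcal{K}$ we have $d=-dz\wedge\mathcal{D}$. Here $\mathcal{D}$ is the derivation which multiplies
$\alpha_{j}$ and $\beta_{j}$ by $a_{j}$ and kills $dz$ and $d\bar z$.

Put $e=0$ for odd $k$ and $e=1$ for even $k$, with the convention $\beta_{1}^{0}=1$. Consider
\[
W=\langle\alpha_{1},\beta_{2}\rangle\wedge\dots\wedge\langle\alpha_{k},\beta_{k+1}\rangle\wedge\beta_{1}^{e},
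\qquad
\Theta=\theta_{1}\wedge\dots\wedge\theta_{k}\wedge\beta_{1}^{e}\in W.
\]
Then $W\oplus(dz\wedge W)$ is a direct summand of the filtered complex $\mathcal{K}$. The eigenvalues of
$\mathcal{D}$ on $W$ are odd integers, so $d\colon W\to dz\wedge W$ is bijective. The element
$u=\mathcal{D}^{-1}\Theta$ satisfies $du=-dz\wedge\Theta\in F^{k+1}$, and $F^{k+2}=0$ in this summand.
Consequently $d_{k+1}[u]\ne0$ provided $u\notin F^{1}$.

Let $\ell$ be the linear form on $W$ given by the product of the forms $\alpha_{j}\mapsto1$,
$\tau\beta_{j+1}\mapsto-1$. It vanishes on $F^{1}\cap W$. Expand $\Theta$ in eigenvectors of $\mathcal{D}$ and
put $x_{0}=-(k+e)/2$. We find
\[
\pm\ell(u)=\sum_{j=0}^{k}\binom{k}{j}\frac{(-1)^{j}}{k+e-2j}
=-\frac{1}{2}\cdot\frac{k!}{x_{0}(x_{0}+1)\cdots(x_{0}+k)}\ne0 .
\]
Thus $r(X_{k,\tau})=k+2$ and $\kappa=k$. \qed
\end{example}

\begin{remark}
Every compact complex $n$-fold has $r\le n$, by Stokes' theorem and Serre duality. So all possible
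values occur near $X_{0}$. For $n=3$, Angella and Kasuya \cite{AK} found deformations with $r=1$,
and Maschio \cite{Ma} found deformations with $r>2$. For $k=n-2$ the non-zero differential above is
$E_{n-1}^{0,n-2}\to E_{n-1}^{n-1,0}$. Such differentials are asked for in \cite[Problem 2.11]{St2};
see \cite{KSt} for $n=3$.
\end{remark}

\begin{example}[Proof of Theorem \ref{pell}]
Let $G=\C^{2}\ltimes\C^{4}$, where $(z,s)$ acts on $(w_{1},w_{2},v_{1},v_{2})$ by
\[
\operatorname{diag}(e^{\bar z},e^{-\bar z},e^{\Re s},e^{-\Re s}),
\]
and let $\Gamma=L^{2}\ltimes\Lambda_{0}^{2}$. The nilradical $V$ consists of $\C^{4}$ and the direction of
$\Im s$. Put $\psi=e^{-\bar z}dw_{1}+e^{\bar z}dw_{2}$. Define $X_{\tau}$ by the left-invariant $(1,0)$-coframe
\[
dz,\quad ds+\tau\bar\psi,\quad e^{-\bar z}dw_{1},\quad e^{\bar z}dw_{2},\quad
e^{-\Re s}dv_{1},\quad e^{\Re s}dv_{2}.
\]
It is integrable, since $d\bar\psi$ is divisible by $dz$, and it depends holomorphically on $\tau$.
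Rescaling $(w_{1},w_{2})$ is an automorphism of $G$ which acts trivially on $G/V$. These automorphisms
permute the structures with $\tau\ne0$ transitively. By Theorem \ref{fro}, the terms $E_{r}(X_{\tau})$
with $r\ge2$ are therefore the same for all $\tau\ne0$.

Fix $\tau\ne0$. The form $\vartheta=e^{-\Re s}d\bar v_{1}$ has weight $\omega=-d\Re s$, and
\[
\xi_{\omega}=-d\Im s+2\Im(\bar\tau\psi).
\]
Indeed, $i\xi_{\omega}+\omega=-(ds+\tau\bar\psi)+\bar\tau\psi$ is of type $(1,0)$. Hence
$\fp_{\omega}=\ker dz$. Put $\zeta=\xi_{\omega}\vert_{\fp_{\omega}}$. The $P_{\zeta}$-orbits are the fibres of
$z\colon X_{\tau}\to\C/L$. The fibre over $z$ is integral when the periods of $\xi_{\omega}$ on it lie in
$2\pi\Z$, that is, when
\[
\Im(\bar\tau e^{-\bar z}u+\bar\tau e^{\bar z}u')\in\pi\Z\qquad\text{for all }u\in\mathcal{O}.
\]
Testing with $u=1,i,\sqrt2,i\sqrt2$ shows that this is equivalent to
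\[
(\bar\tau e^{-\bar z},\bar\tau e^{\bar z})=\frac{\pi}{2\sqrt2}\,(y,-y')\qquad\text{for some }y\in\mathcal{O}.
\]
The map $z\mapsto e^{-\bar z}$ identifies $\C/L$ with $\C^{\ast}/\varepsilon^{\Z}$. Therefore
\[
m(\zeta)=\#\big(\{y\in\mathcal{O}\mid yy'=-8\bar\tau^{2}/\pi^{2}\}/\varepsilon^{\Z}\big).
\]

We check that $M_{\zeta}$ contributes when $m(\zeta)>0$. The restriction of $\vartheta$ to $\fw$ is a cocycle
with values in $\C_{i\zeta}$, because $\omega+i\zeta=0$ on $\fw$. The coboundaries of degree one are the
multiples of $\omega\vert_{\fw}$. They vanish on $\partial/\partial\bar v_{1}\in\fw$, while $\vartheta$ does
not. So $H^{1}(\fw,\C_{i\zeta})\ne0$. Proposition \ref{cont} (1) and Theorem \ref{main} now give
\[
h^{0,1}(X_{\tau})+h^{0,2}(X_{\tau})\ge m(\zeta).
\]
Finally take $-8\bar\tau^{2}/\pi^{2}=7^{k}$. The solutions $(3+\sqrt2)^{j}(3-\sqrt2)^{k-j}$ with
$0\le j\le k$ generate distinct ideals of $\Z[\sqrt2]$. Hence $m(\zeta)\ge k+1$. \qed
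\end{example}

\begin{remark}
In Example 2 the set $\Xi$ has at most $\#\Omega$ elements for every $\tau$. So the twisted invariant forms
in Theorem \ref{main} have bounded dimension, and the infinite-dimensional modules cannot be
omitted from that theorem. For the same reason, $E_{2}$ cannot be replaced by $E_{1}$ in the first
assertion of Theorem \ref{fro}.
\end{remark}

\end{document}
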